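\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}

\title{Bondal--Orlov Localization for Threefolds\\ Follows from a Single Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p:Y\to X$ be a proper morphism of noetherian schemes, of cohomological
dimension at most two, with $Rp_*\cO_Y=\cO_X$. We give a short, elementary
proof that $Rp_*$ identifies $D^b(X)$ with the Verdier quotient
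$D^b(Y)/\Ker(Rp_*)$. The proof cuts the complex $Lp^*M$ in one degree, along
a subsheaf of cohomology that is maximal among those killed by $R^2p_*$. This
recovers the theorem of Shen and Sun, and hence the Bondal--Orlov
localization conjecture for threefolds, without constructing a $t$-structure.
\end{abstract}

\tableofcontents

\section{Introduction}

The following conjecture, which goes back to the 2002 ICM address of Bondal
and Orlov, predicts that the derived category of a variety with rational
singularities can be recovered from that of any resolution.

\begin{conj}[{\cite[Section~5]{BO02}, \cite[Conjecture~1.9]{Efi20}}]
\label{conj:BO}
If $p:Y\to X$ resolves a variety with rational singularities in
characteristic zero, then $Rp_*$ identifies $D^b(X)$ with the Verdier
quotient of $D^b(Y)$ by $\Ker(Rp_*)$.
\end{conj}

For projective morphisms of quasi-projective schemes whose fibers have
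dimension at most one, the localization statement is due to Bondal, Kapranov,
and Schechtman \cite[Theorem~2.14]{BKS18}. Shen and Sun
\cite[Theorem~1.0.2]{SS26} extended it to projective morphisms of
cohomological dimension at most two over a noetherian base with the resolution
property. Lank \cite[Theorems~1.4 and~A.5]{Lan26} has since given an
independent proof, which allows proper morphisms of algebraic spaces and
support conditions.

In arbitrary dimension, there are results of Efimov for certain blow-ups
\cite[Theorem~1.10]{Efi20}, of Pavi\'c and Shinder for quotient singularities
\cite[Theorem~2.30]{PS21}, and of Lank for singularities of klt type
\cite[Corollary~1.3]{Lan26}. For general rational singularities, Mauri and
Shinder showed by Hodge theory that $D^b(X)$ is generated by pushforwards from
$D^b(Y)$ \cite[Theorem~1.2]{MS23}.

The purpose of this note is to give a simpler proof of the theorem of Shen and
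Sun. Neither projectivity nor the resolution property plays a role in it, so
we state the theorem without them.

\begin{theorem}\label{thm:main}
Suppose that a proper morphism $p:Y\to X$ between noetherian schemes satisfies
the following two conditions:
\begin{enumerate}
\item $R^ip_*F=0$ for all coherent sheaves $F$ on $Y$ and all $i>2$;
\item the natural morphism $\cO_X\to Rp_*\cO_Y$ is invertible.
\end{enumerate}
Then the exact functor
\[
\overline{Rp_*}:D^b(Y)/\Ker(Rp_*)\longrightarrow D^b(X)
\]
induced by $Rp_*$ is an equivalence.
\end{theorem}

\begin{corollary}\label{cor:threefold}
Over any field, $\overline{Rp_*}$ is an equivalence for every proper
birational morphism $p:Y\to X$ of three-dimensional varieties with
$\cO_X\xrightarrow{\sim}Rp_*\cO_Y$. In particular,
Conjecture~\ref{conj:BO} is true in dimension three.
\end{corollary}

The difficulty in Theorem~\ref{thm:main} is that $Lp^*M$ can be unbounded for
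$M\in D^b(X)$. Like Shen and Sun, we replace it by a bounded truncation with
the same pushforward. They obtain this truncation from a $t$-structure for
which they prove $Rp_*$ to be $t$-exact. The existence of that $t$-structure
rests on Fiorot's theory of two-tilting torsion classes
\cite[Theorem~4.4]{Fio21} and on the proof of \cite[Theorem~8.7]{Fio21}. We
replace all of this by one observation: if $T\subseteq F$ is maximal among the
coherent subsheaves with $R^2p_*T=0$, then $p_*(F/T)=0$. The truncation can
then be written down as a quotient complex, and this one complex gives
fullness, faithfulness, and essential surjectivity together.

The ingredients have familiar sources. The observation above is the analogue
for $R^2p_*$ of a torsion pair, defined by the vanishing of $R^1p_*$, that Van
den Bergh \cite[Section~3.1]{VdB04} used to describe Bridgeland's perverse
coherent sheaves \cite{Bri02}. Taking a maximal subobject is the usual way to
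produce torsion pairs in a noetherian category; see \cite{Pol07}, and also
\cite[Lemma~2.16]{KLP26}, where the subject is the related problem of inducing
$t$-structures on semiorthogonal components. Cutting a complex along a
subobject of its cohomology is the truncation of Happel, Reiten, and Smal\o{}
\cite{HRS96}. No result from these papers is needed below. Finally, the
statement of Theorem~\ref{thm:main} is contained in Lank's, so we claim no new
generality. We have not examined the proof in \cite[Appendix~A]{Lan26}, and
cannot exclude some overlap with it.

\subsection{Notation}

For a noetherian scheme $X$, the symbols $D^-(X)$ and $D^b(X)$ stand for the
bounded-above and the bounded derived category of coherent sheaves. They are
equivalent to the full subcategories of $D(\cO_X)$ formed by the complexes
whose cohomology is coherent and bounded above, respectively bounded
\cite[Tag~0FDB]{Stacks}. Inside $D^-(X)$, the subcategories $D^{\le m}(X)$ and
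$D^{\ge m}(X)$ are defined by the vanishing of the cohomology sheaves $\cH^i$
for $i>m$ and for $i<m$, respectively. By $\Ker(Rp_*)$ we mean the full
subcategory of those $E\in D^b(Y)$ with $Rp_*E=0$. Varieties are integral.

\subsection{AI disclosure}

The argument and the text of this note were produced by an AI system, starting
from \cite{SS26}.

\section{Preliminaries}

From here until the end of the proof of Theorem~\ref{thm:main}, the morphism
$p$ is as in that theorem. We collect the standard facts that we use.

\begin{lemma}\label{lem:standard}
The adjoint functors $Lp^*$ and $Rp_*$ preserve $D^-$, and the following hold.
\begin{enumerate}
\item[\textup{(a)}] The unit $\eta_M:M\to Rp_*Lp^*M$ is invertible for all
$M\in D^-(X)$.
\item[\textup{(b)}] If $E\in D^{\le m}(Y)$, then $Rp_*E\in D^{\le m+2}(X)$ and
$\cH^{m+2}(Rp_*E)\simeq R^2p_*\cH^m(E)$.
\item[\textup{(c)}] If $E\in D^{\ge m}(Y)$, then $Rp_*E\in D^{\ge m}(X)$ and
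$\cH^{m}(Rp_*E)\simeq p_*\cH^m(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally on $X$, an object of $D^-(X)$ has a bounded-above resolution by finite
free modules, so $Lp^*$ preserves $D^-$.

On complexes with quasi-coherent cohomology, $Rp_*$ has finite cohomological
amplitude \cite[Tag~08D5]{Stacks}. To compute a given cohomology sheaf of
$Rp_*E$ for $E\in D^-(Y)$, we may therefore discard the cohomology of $E$ in
very negative degrees and assume that $E$ is bounded. The terms of the
spectral sequence
\[
R^ip_*\cH^j(E)\Longrightarrow\cH^{i+j}(Rp_*E)
\]
are coherent because $p$ is proper \cite[Tag~02O5]{Stacks}, and they vanish
unless $0\le i\le2$. Hence $Rp_*$ preserves $D^-$, and (b) and (c) can be read
off from the corners.

The unit $\eta_M$ is the composite
$M\to M\otimes^{\mathbf L}Rp_*\cO_Y\to Rp_*Lp^*M$. The first arrow is
invertible by hypothesis. The second is invertible by the projection formula,
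which holds for any quasi-compact, quasi-separated morphism and any complexes
with quasi-coherent cohomology \cite[Tag~08EU]{Stacks}. This proves (a).
\end{proof}

\section{The Truncation Argument}

The first step concerns a single sheaf.

\begin{lemma}\label{lem:subsheaf}
Every coherent sheaf $F$ on $Y$ has a coherent subsheaf $T$ such that
\[
R^2p_*T=0\qquad\text{and}\qquad p_*(F/T)=0.
\]
\end{lemma}

\begin{proof}
As $Y$ is noetherian, we can take $T$ maximal among the coherent subsheaves of
$F$ killed by $R^2p_*$. Put $G=p_*(F/T)$, and write the image of the counit
$p^*G\to F/T$ as $T'/T$. Lemma~\ref{lem:standard}(a) and (b), applied to $G$
and to $Lp^*G\in D^{\le0}(Y)$, give
\[
R^2p_*(p^*G)\simeq\cH^2(Rp_*Lp^*G)\simeq\cH^2(G)=0.
\]
Since $R^3p_*=0$, the coherent sheaves killed by $R^2p_*$ are closed under
quotients as well as extensions. So $R^2p_*$ kills $T'/T$, and then $T'$. By
maximality $T'=T$, which means that the counit is zero. The counit is adjoint
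to $\mathrm{id}_G$, so $G=0$.
\end{proof}

We now cut $Lp^*M$ along such a subsheaf. The result is a bounded complex that
does the work of $Lp^*M$ in any prescribed range of degrees.

\begin{proposition}\label{prop:cut}
Let $m\in\mathbb Z$ and $M\in D^{\ge m+2}(X)$. There are an object
$Q\in D^b(Y)$ and an isomorphism $\theta:M\to Rp_*Q$ such that the map
\begin{equation}\label{eq:bijection}
\Hom_Y(Q,E)\longrightarrow\Hom_X(M,Rp_*E),\qquad
f\longmapsto Rp_*f\circ\theta,
\end{equation}
is bijective for every $E\in D^{\ge m+1}(Y)$.
\end{proposition}

\begin{proof}
Represent $Lp^*M$ by a bounded-above complex $K$ of coherent sheaves. Choose
$T\subseteq\cH^m(K)$ as in Lemma~\ref{lem:subsheaf}, and let $\widetilde T$ be
its preimage in $\ker(K^m\to K^{m+1})$. The subcomplex and quotient complex
\[
P=[\,\cdots\to K^{m-2}\to K^{m-1}\to\widetilde T\to0\,],\qquad
Q=[\,0\to K^m/\widetilde T\to K^{m+1}\to\cdots\,]
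\]
of $K$ fit into a distinguished triangle
\begin{equation}\label{eq:triangle}
P\longrightarrow Lp^*M\xrightarrow{\ q\ }Q\longrightarrow P[1].
\end{equation}
Here $P\in D^{\le m}(Y)$ has $\cH^m(P)=T$, while $Q\in D^{\ge m}(Y)$ is
bounded and has $\cH^m(Q)=\cH^m(K)/T$. By Lemma~\ref{lem:standard}(b) and (c),
the choice of $T$ gains one degree on each side:
\[
Rp_*P\in D^{\le m+1}(X),\qquad Rp_*Q\in D^{\ge m+1}(X).
\]
By Lemma~\ref{lem:standard}(a), pushing \eqref{eq:triangle} forward and
rotating gives a distinguished triangle
\[
Rp_*Q[-1]\longrightarrow Rp_*P\longrightarrow M
\xrightarrow{\ \theta\ }Rp_*Q,\qquad \theta=Rp_*q\circ\eta_M.
\]
Both $Rp_*Q[-1]$ and $M$ lie in $D^{\ge m+2}(X)$, and hence so does $Rp_*P$.
As it also lies in $D^{\le m+1}(X)$, it is zero. Thus $\theta$ is an
isomorphism.

For $E\in D^{\ge m+1}(Y)$ we have $\Hom_Y(P,E)=\Hom_Y(P[1],E)=0$ for degree
reasons. So \eqref{eq:triangle} and adjunction give bijections
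\[
\Hom_Y(Q,E)\xrightarrow{\ \sim\ }\Hom_Y(Lp^*M,E)
\xrightarrow{\ \sim\ }\Hom_X(M,Rp_*E).
\]
Their composite sends $f$ to $Rp_*(fq)\circ\eta_M=Rp_*f\circ\theta$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $E_1,E_2\in D^b(Y)$, take $m$ so small that both lie in
$D^{\ge m+2}(Y)$. Then $M=Rp_*E_1$ lies in $D^{\ge m+2}(X)$; let $Q$ and
$\theta$ be given by Proposition~\ref{prop:cut}. Under \eqref{eq:bijection},
$\mathrm{id}_M$ comes from a morphism $s:Q\to E_1$ with $Rp_*s=\theta^{-1}$.
The cone of $s$ lies in $\Ker(Rp_*)$, so $s$ becomes invertible in the
quotient.

\emph{Fullness.}
By surjectivity of \eqref{eq:bijection}, any $\varphi:Rp_*E_1\to Rp_*E_2$
equals $Rp_*f\circ\theta$ for some $f:Q\to E_2$. Thus $\varphi$ is the image
of $fs^{-1}$.

\emph{Faithfulness.}
Up to composition with an isomorphism, every morphism of the quotient comes
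from $D^b(Y)$. As $E_1$ and $E_2$ are arbitrary, it suffices to treat a
morphism $u:E_1\to E_2$ of $D^b(Y)$ with $Rp_*u=0$. Injectivity of
\eqref{eq:bijection} gives $us=0$, so $u$ is zero in the quotient.

\emph{Essential surjectivity.}
Every $M\in D^b(X)$ lies in some $D^{\ge m+2}(X)$, and is then of the form
$Rp_*Q$ with $Q\in D^b(Y)$ by Proposition~\ref{prop:cut}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threefold}]
The generic fiber of $p$ is a point. Every other fiber lies in a proper closed
subset of the irreducible threefold $Y$, and so has dimension at most two. For
a proper morphism of noetherian schemes, the higher direct images of a
coherent sheaf vanish above the maximal fiber dimension
\cite[Tag~02V7]{Stacks}. Theorem~\ref{thm:main} therefore applies.
\end{proof}

\begin{remark}
The cohomology sheaves of $Q$ are quotients of those of $Lp^*M$. If $M$ is
supported on a closed subset $Z\subseteq X$, then $Q$ is supported on
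$p^{-1}(Z)$. The same proof thus gives the theorem for the categories of
complexes with these supports, as in \cite[Theorem~1.4]{Lan26}.
\end{remark}

\begin{remark}
In cohomological dimension $d\ge1$, Lemma~\ref{lem:subsheaf} holds with
$R^dp_*$ in place of $R^2p_*$. The proof of Proposition~\ref{prop:cut} then
confines the cohomology of $Rp_*P$ to the degrees $i$ with
$m+2\le i\le m+d-1$. This range is empty exactly when $d\le2$, which explains
the bound in Theorem~\ref{thm:main}.
\end{remark}

\end{document}
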